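\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Y}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sierpinski sponges without separation]{Multifractal analysis on Sierpinski sponges without separation: a variational principle and uncomputable spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singularity spectrum of a self-affine measure on a Sierpinski sponge is known to be an explicit Legendre transform when the cells are suitably separated. We study what happens when they touch. In the plane the formula remains true, for all Gibbs measures. In dimension three it is false. For self-affine measures with positive weights we obtain the spectrum in every dimension, as the solution of a non-convex variational problem with delays. This problem has no solution in closed form: for rational weights and rational exponents, the positive values taken by the spectra are exactly the positive upper semicomputable numbers. In particular, the spectrum of a Bernoulli measure for a diagonal toral endomorphism can jump, and take an uncomputable value, at a rational point interior to its domain.
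\end{abstract}
\maketitle

\section{Introduction}

Let $2\le r_1\le\dots\le r_d$ be integers and let $T$ be the endomorphism of the torus $\mathbb T^d$ which multiplies the $i$-th coordinate by $r_i$. A probability vector $p$ on the digit set $\prod_i\{0,\dots,r_i-1\}$ defines a self-affine measure $\mu$, the Gibbs measure of the potential $\log p$. Two spectra are attached to it. One describes the level sets of the Birkhoff averages of $\log p$. The other is the singularity spectrum
\begin{equation}\label{spec}
\alpha\mapsto\dim E_\mu(\alpha),\qquad E_\mu(\alpha)=\Big\{x:\ \lim_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},
\end{equation}
where $\dim$ is the Hausdorff dimension. If all the $r_i$ are equal, both are obtained from the Legendre transform of the pressure \cite{PW}, and it does not matter whether the cells of the construction touch \cite{AP}.

Barral and Mensi \cite{BM} showed that on self-affine carpets ($d=2$, $r_1<r_2$) the two spectra are the Legendre transforms of two different functions. Their result on Birkhoff averages needs no geometric assumption, and Barral and Feng \cite{BF} extended it to every dimension. The results on (\ref{spec}) are less complete, because a ball may take nearly all its mass from a cell which does not contain its centre. King \cite{King} for $d=2$ and Olsen \cite{Olsen} for all $d$ computed (\ref{spec}) under a very strong separation condition which rules this out. In the plane, Barral and Mensi \cite{BM07,BM} treated Gibbs measures under weaker assumptions, and Jordan and Rams \cite{JR} removed every assumption for Bernoulli measures. To our knowledge it has remained open whether such assumptions are needed for Gibbs measures on carpets, and for Bernoulli measures on sponges. The more recent works \cite{BJKR,BaMo,Kol} concern Birkhoff, Lyapunov and $L^q$-spectra.

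In this paper we answer both questions. On carpets no assumption is needed (Theorem~\ref{thA}). In dimension three the formula of King and Olsen fails on a whole interval of exponents (Theorem~\ref{thC}). The reason is that a point on a common face of two cells can borrow mass from each side in turn, and so do better at every scale than any invariant measure does. For positive weights we find the correct formula in every dimension (Theorem~\ref{thB}). It is a maximum over digit frequencies which vary with the scale, under a non-convex constraint.

One may then hope to solve this variational problem and recover a multifractal formalism, perhaps a more complicated one. Our main result, Theorem~\ref{thD}, shows that this is impossible. For rational $p$ and $\alpha$, the number $\dim E_\mu(\alpha)$ can be any positive number which is the infimum of a computable sequence of rationals, and no algorithm approximates it from $p$ and $\alpha$. The Birkhoff spectrum of the same potential is an explicit concave function. So the discrepancy found in \cite{BM} becomes, in high dimension, the difference between a computable and an uncomputable function.

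Several ideas come from earlier work. Theorem~\ref{thA} refines an argument of McMullen \cite{McM}, as do \cite{BM,JR}. Frequencies which oscillate with the scale were used for packing spectra by Reeve \cite{Reeve} and by Jordan and Rams \cite{JR2}, and for the dimension of sponges with varying contraction ratios by Das and Simmons \cite{DS}, who point out that their dimensions are computable. The statement of Theorem~\ref{thD} is modelled on the description of the entropies of multidimensional shifts of finite type by Hochman and Meyerovitch \cite{HM}. Its proof uses the coding of stacks by real numbers \cite{Moore} and Hooper's device of recursive restarts \cite{Hooper}. Some topological properties of graph-directed self-affine sets are known to be undecidable \cite{JK}.

Section~\ref{defs} contains the definitions and Section~\ref{results} the statements. The proofs are given in Sections~\ref{proof1} and~\ref{proof2}.

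\section{Self-affine measures and profiles}\label{defs}

Logarithms are in base $2$. We write $f\approx g$ if $f/g$ lies between two positive constants. Let $A_i=\{0,\dots,r_i-1\}$, $A=A_1\times\dots\times A_d$ and $\sigma_i=1/\log r_i$, so that $\sigma_1\ge\dots\ge\sigma_d$. The elements of $A$ are called digits. The coding map $\pi:A^{\mathbb N^*}\to\mathbb T^d$ sends $x=(x_k)_{k\ge1}$ to $(\sum_kx_{k,i}r_i^{-k})_{1\le i\le d}$.

\subsection{\bf Self-affine measures}\label{sam}

Let $p$ be a probability vector on $A$ with positive entries, and let $\mu$ be the image of $p^{\mathbb N^*}$ under $\pi$. For $a\in A$ put
$$
w_i(a)=-\log p(a_i\,|\,a_1,\dots,a_{i-1}),\qquad\chi(a)=\sum_{i=1}^d\sigma_iw_i(a).
$$
Let $\alpha_{\min}$ and $\alpha_{\max}$ be the extreme values of $\chi$. If $\nu$ is a probability vector on $A$, let $h_i(\nu)$ be the conditional entropy of $a_i$ given $a_1,\dots,a_{i-1}$ under $\nu$. It is continuous and concave in $\nu$. The Legendre transform found by King and Olsen is, in variational form,
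$$
f_p(\alpha)=\max\Big\{\sum_{i=1}^d\sigma_ih_i(\nu):\ \int\chi\,d\nu=\alpha\Big\},\qquad\alpha\in[\alpha_{\min},\alpha_{\max}].
$$
This function is concave, and positive on $(\alpha_{\min},\alpha_{\max})$.

\subsection{\bf Gibbs measures on carpets}\label{gibbs}

In the plane we use the more general setting of \cite{BM}. Let $d=2$ and $s=\log r_1/\log r_2$. A Gibbs measure is an ergodic probability measure $\psi$ on $A^{\mathbb N^*}$ such that, for some $C>0$ and all finite words $v,v'$,
$$
C^{-1}\psi([v])\psi([v'])\le\psi([vv'])\le C\psi([v])\psi([v']).
$$
Some digits may have mass $0$, and $0^q=0$ by convention. For $v\in A_1^n$ let $I_q(v)=\sum_{v'\in A_2^n}\psi([v]\times[v'])^q$. The following facts are proved in \cite{BM}. The function $I_q$ is almost multiplicative, and there is a concave differentiable function $\beta_\psi$ such that, for each $q$,
\begin{equation}\label{beta}
\sum_{v\in A_1^n}I_1(v)^{q(1-s)}I_q(v)^s\approx r_1^{-n\beta_\psi(q)}.
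\end{equation}
Put $\beta_\psi^*(\alpha)=\inf_q(\alpha q-\beta_\psi(q))$ and $\mu_\psi=\psi\circ\pi^{-1}$. Then $\dim E_{\mu_\psi}(\alpha)\ge\beta_\psi^*(\alpha)$ whenever $\beta^*_\psi(\alpha)>0$. For $\alpha\ge\beta_\psi'(0)$ one has $\dim E_{\mu_\psi}(\alpha)\le\beta_\psi^*(\alpha)$, a negative bound meaning that the set is empty \cite[Theorem 3.4(i),(ii)]{BM}.

\subsection{\bf Profiles}

We return to the setting of Section~\ref{sam}. A profile records the digit frequencies of a point at every time, together with its runs of extreme digits.

\begin{definition}
A \emph{profile} is a pair $Y=(X,Z)$ of the following kind. The measure $X$ on $A\times[0,\infty)$ has the form $d\nu_\tau\,d\tau$, where each $\nu_\tau$ is a probability vector on $A$. The family $Z=(Z_1,\dots,Z_d)$ consists of closed subsets of $[0,\infty)$ containing $0$. On each connected component of $[0,\infty)\setminus Z_i$, either $a_i=0$ holds $X$-almost everywhere, or $a_i=r_i-1$ does. The points of $Z_i$ are the \emph{breaks} of the $i$-th coordinate.
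\end{definition}

Let $z_i(\tau)=\max(Z_i\cap[0,\tau])$. For $t>0$ and $S\subset\{1,\dots,d\}$, let $X^{S,t}$ be the image of $X$ under the following \emph{flip}: for each $i\in S$, replace $a_i$ by $r_i-1-a_i$ at all times in $(z_i(\sigma_it),\sigma_it]$. Define
\begin{equation}\label{MH}
M_Y(t)=\min_S\sum_{i=1}^d\int_{A\times[0,\sigma_it]}w_i\,dX^{S,t},\qquad H_Y(t)=\sum_{i=1}^d\int_0^{\sigma_it}h_i(\nu_\tau)\,d\tau .
\end{equation}
Let $\Y$ be the set of profiles, and put
$$
\Y_\alpha=\{Y\in\Y:\ M_Y(t)=\alpha t\text{ for all }t>0\},\qquad\DD(Y)=\inf_{t>0}H_Y(t)/t .
$$
For $\rho>0$, the profile $R_\rho Y$ is given by $(\nu_{\rho\tau})_\tau$ and the sets $\rho^{-1}Z_i$. Thus $M_{R_\rho Y}(t)=M_Y(\rho t)/\rho$, and likewise for $H$.

We give $\Y$ the topology of locally uniform convergence of the $1$-Lipschitz functions $X_a(\tau)=X(\{a\}\times[0,\tau])$ and $\dist(\tau,Z_i)$. Cut $[0,\sigma_1]$ at the points $\sigma_i$ and at the multiples of $2^{-N}$. Let $H^N(Y)$ be the value taken by $H_Y(1)$ when $\nu_\tau$ is replaced on each piece by its average.

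\subsection{\bf Some properties of profiles}

\begin{proposition}\label{compact}
\begin{enumerate}
\item $\Y$ is compact and metrizable, and $(\rho,Y)\mapsto R_\rho Y$ is continuous.
\item $M_Y$ is right continuous. If $Y_n\to Y$, then $M_{Y_n}(t)\to M_Y(t)$ for all but countably many $t$. Hence $\Y_\alpha$ is compact.
\item The functions $H^N$ are continuous, and $H^N(Y)$ decreases to $H_Y(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the Arzel\`a--Ascoli theorem it is enough to check that a limit $(X,Z)$ of profiles $Y_n$ is a profile. A compact interval disjoint from $Z_i$ contains no break of the $i$-th coordinate of $Y_n$ for large $n$. Along a subsequence, $a_i$ takes the same extreme value on it, and this passes to the limit.

(2) By (\ref{MH}), with a constant $C$ which is explicit in $p$,
\begin{equation}\label{lip}
|M_Y(t)-M_{Y'}(t)|\le C\max_{a,\ \tau\le\sigma_1t}|X_a(\tau)-X'_a(\tau)|+C\sum_i|z_i(\sigma_it)-z_i'(\sigma_it)| .
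\end{equation}
If $\dist(\cdot,Z_i)$ and $\dist(\cdot,Z'_i)$ differ by at most $\eta\le\tau$ on $[0,\tau]$, then
\begin{equation}\label{zz}
z_i(\tau-\eta)-\eta\le z_i'(\tau)\le z_i(\tau+\eta)+\eta .
\end{equation}
Since $z_i$ is nondecreasing and right continuous, (2) follows.

(3) This follows from the concavity and continuity of the $h_i$ and from Lebesgue's differentiation theorem.
\end{proof}

A sequence $x\in A^{\mathbb N^*}$ has a profile $Y^x$. On $[k-1,k)$, $\nu_\tau$ is the Dirac mass at $x_k$. The complement of $Z_i$ consists of the interiors of the maximal intervals on which the $i$-th coordinate is constantly $0$ or constantly $r_i-1$.

\begin{proposition}\label{criterion}
One has $\pi(x)\in E_\mu(\alpha)$ if and only if all the limit points of $R_\rho Y^x$, as $\rho\to\infty$, belong to $\Y_\alpha$.
\end{proposition}

\begin{proof}
Let $n_i=\lfloor\sigma_it\rfloor+1$. The \emph{approximate cube} $Q_t(x)$ is the set of sequences whose $i$-th coordinate agrees with that of $x$ up to position $n_i$, for every $i$. It projects onto a box with sides between $2^{-t}/r_d$ and $2^{-t}$. The mass of this box is $2^{-\sum_i\sum_{k\le n_i}w_i(x_k)}$.

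The adjacent boxes are obtained by adding $-1$, $0$ or $1$ to each of the $d$ words, read as an integer modulo $r_i^{n_i}$. Adding $1$ flips the terminal run of letters $r_i-1$, subtracting $1$ flips the terminal run of letters $0$, and at most one other letter changes. The $w_i$ are bounded, so the heaviest of these $3^d$ boxes has mass $\approx2^{-M_{Y^x}(t)}$. Put $F(t)=-\log\mu(B(\pi(x),2^{-t}))$. For some constant $c$ we get
$$
F(t-c)-c\le M_{Y^x}(t)\le F(t+c)+c .
$$
If $F(t)/t\to\alpha$, Proposition~\ref{compact}(2) shows that the limit points are in $\Y_\alpha$. Conversely, suppose that they are, and let $\rho_n\to\infty$. Along a subsequence, $M_{Y^x}(\rho_nt)/\rho_n\to\alpha t$ for a dense set of $t$. As $F$ is monotone, $F(\rho_n)/\rho_n\to\alpha$ along this subsequence.
\end{proof}

\subsection{\bf Examples}\label{examples}

\subsubsection{\bf Constant profiles.} If $\nu_\tau=\nu$ and $Z_i=[0,\infty)$ for all $i$, then $M_Y(t)=t\int\chi\,d\nu$ and $\DD(Y)=\sum_i\sigma_ih_i(\nu)$. These profiles account for $f_p$.

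\subsubsection{\bf Profiles on a face.} If $Z_1=\{0\}$ and $Z_i=[0,\infty)$ for $i\ge2$, the profile describes points on a common face of two cells. Then $M_Y(t)$ is the minimum of two linear functions of the numbers $X_a(\sigma_it)$, one for each side of the face.

\section{Main results}\label{results}

\subsection{\bf Gibbs measures on carpets}

In the plane, the assumptions (P1)--(P3) of \cite[Theorem 3.4]{BM} can be dropped. For Bernoulli measures this is the theorem of \cite{JR}.

\begin{theorem}\label{thA}
Let $d=2$ and let $\psi$ be a Gibbs measure. Then $\dim E_{\mu_\psi}(\alpha)=\beta_\psi^*(\alpha)$ if $\beta_\psi^*(\alpha)>0$, and $E_{\mu_\psi}(\alpha)=\emptyset$ if $\beta_\psi^*(\alpha)<0$.
\end{theorem}

\subsection{\bf Self-affine measures on sponges}

Here $\mu$ is as in Section~\ref{sam}.

\subsubsection{\bf The variational principle.}

\begin{theorem}\label{thB}
For every $d$ and every $\alpha$, the set $E_\mu(\alpha)$ is empty if and only if $\Y_\alpha$ is empty. Otherwise
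$$
\dim E_\mu(\alpha)=\max_{Y\in\Y_\alpha}\ \inf_{t>0}\frac{H_Y(t)}t .
$$
\end{theorem}

By Section~\ref{examples}, $\dim E_\mu(\alpha)\ge f_p(\alpha)$. This inequality can be strict.

\begin{theorem}\label{thC}
For $d=3$ there are $r_1<r_2<r_3$, a positive vector $p$ and a non-degenerate interval contained in $(\alpha_{\min},\alpha_{\max})$ on which
$$
0<f_p(\alpha)\le\tfrac15\qquad\text{and}\qquad\dim E_\mu(\alpha)\ge\tfrac14 .
$$
\end{theorem}

\subsubsection{\bf The values of the spectra.}

A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. It need not be computable. An example is $\sum2^{-n}$, the sum being over those $n\ge1$ for which the $n$-th Turing machine never halts.

\begin{theorem}\label{thD}
(i) If $p$ and $\alpha$ are rational and $E_\mu(\alpha)\ne\emptyset$, then $\dim E_\mu(\alpha)$ is upper semicomputable.

\smallskip

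(ii) For every upper semicomputable $\gamma>0$ there are integers $r_1\le\dots\le r_d$, a positive rational vector $p$ and a rational $\alpha\in(\alpha_{\min},\alpha_{\max})$ such that
$$
\dim E_\mu(\alpha)=\gamma\qquad\text{and}\qquad\dim E_\mu(\alpha')\le\gamma/2\quad\text{for all }\alpha'<\alpha .
$$
For $\gamma\le1$ one can take $d=d_0$, an absolute constant.

\smallskip

(iii) For $d=d_0$, no algorithm takes as input the $r_i$, a positive rational $p$ and a rational $\alpha\in(\alpha_{\min},\alpha_{\max})$, and returns $\dim E_\mu(\alpha)$ with an error at most $1$.
\end{theorem}

In particular, the spectra in (ii) are neither concave nor continuous on the interval $(\alpha_{\min},\alpha_{\max})$.

\begin{remark}
We work on the torus, as in \cite{BM}. Theorems~\ref{thB}--\ref{thD} also hold on the cube $[0,1]^d$. There a run which starts at the first digit cannot be flipped, so one includes it in $Z_i$ when defining $Y^x$. The proofs are otherwise unchanged.
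\end{remark}

\begin{remark}
Theorem~\ref{thB} does not cover vanishing weights, for which a single digit can make an adjacent box empty. The constant $d_0$ given by our proof is very large, and we do not know whether uncomputable values occur for $d=3$.
\end{remark}

\section{Proofs of Theorems~\ref{thA}, \ref{thB} and \ref{thC}}\label{proof1}

\subsection{The upper bound on carpets}

If $\alpha<\beta_\psi'(0)$, the infimum defining $\beta_\psi^*(\alpha)$ can be taken over $q>0$. By Section~\ref{gibbs}, it is therefore enough to fix $q>0$ and prove that $\dim E_{\mu_\psi}(\alpha)\le\alpha q-\beta_\psi(q)$, the set being empty if this number is negative.

For words $v$ over $A_1$ with $I_1(v)>0$, put $U(v)=\log(I_q(v)/I_1(v)^q)$. Then $U(vv')=U(v)+U(v')+O(1)$. In particular $U(a^k)=c_ak+O(1)$ for each letter $a$. Let $v|n$ be the prefix of length $n$ of $v$, and for $v\in A_1^k$ put
$$
\Delta(v)=sU(v)-U(v|\lfloor sk\rfloor).
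$$
A square of generation $k$ is a set $B=[v]\times[v']$ with $v\in A_1^k$ and $v'\in A_2^n$, where $n=\lfloor sk\rfloor$. If it has positive mass, then $\psi(B)\approx\psi([v|n]\times[v'])I_1(v)/I_1(v|n)$. Summing first over $v'$ and using (\ref{beta}), we obtain
\begin{equation}\label{sumB}
\sum_B\psi(B)^q\,2^{\Delta(v)}\approx r_1^{-k\beta_\psi(q)} .
\end{equation}

Let $(x,y)$, in the support of $\psi$, code a point of $E_{\mu_\psi}(\alpha)$. Call $v\in A_1^k$ a neighbour of $x|k$ if $I_1(v)>0$ and the two words differ by at most $1$ as integers modulo $r_1^k$. Let $\ep>0$. We claim that, for infinitely many $k$,
\begin{equation}\label{claim}
2^{\Delta(v)}\ge r_1^{-k\ep}\quad\text{for all the neighbours $v$ of $x|k$.}
\end{equation}
If $x$ is eventually constant, every neighbour is constant apart from a bounded number of letters, so $\Delta(v)=O(1)$.

Otherwise the set $\mathcal K=\{k:x_{k-1}\ne x_k\}$ is infinite. For $k\in\mathcal K$, a neighbour differs from $x|k$ in the last two letters at most, so $\Delta(v)=\Delta(x|k)+O(1)$. Between consecutive elements $k'<k''$ of $\mathcal K$, the function $k\mapsto U(x|k)$ is affine up to a bounded error. An affine function divided by $k$ is monotone, hence
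$$
\frac{U(x|k)}k\le\max\Big(\frac{U(x|k')}{k'},\frac{U(x|k'')}{k''}\Big)+O(1/k'),\qquad k'\le k\le k''.
$$
So the upper limit of the bounded sequence $U(x|k)/k$ is reached along a subsequence of $\mathcal K$. Along it $\liminf\Delta(x|k)/k\ge0$, which proves the claim.

All the codings of the points of the open ball $B(\pi(x,y),r_1^{-k})$ lie in the nine squares of generation $k$ around $(x,y)$. For large $k$, one of these has mass at least $r_1^{-k(\alpha+\ep)}$. By (\ref{claim}), for infinitely many $k$ the point $\pi(x,y)$ is within $O(r_1^{-k})$ of the projection of a square which satisfies both $\psi(B)\ge r_1^{-k(\alpha+\ep)}$ and $2^{\Delta(v)}\ge r_1^{-k\ep}$. By (\ref{sumB}) there are $O(r_1^{k(\alpha q-\beta_\psi(q)+(q+1)\ep)})$ such squares. Letting $\ep\to0$ proves Theorem~\ref{thA}.\qed

\subsection{Upper bounds for the dimensions on sponges}

By Proposition~\ref{compact}(3), $\DD$ is upper semicontinuous. So if $\Y_\alpha\ne\emptyset$, then $\DD$ has a maximum $\gamma$ on $\Y_\alpha$. Let $\pi(x)\in E_\mu(\alpha)$. The limit points of $R_\rho Y^x$ form a non-empty subset of $\Y_\alpha$, by Proposition~\ref{criterion}. This subset is invariant under all the $R_t$, and each of its elements is a limit along integer values of $\rho$. Given $\ep>0$, it therefore contains a profile $Y$ with $H_Y(1)<\gamma+\ep$. Hence there is $N$ such that
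\begin{equation}\label{often}
H^N(R_nY^x)<\gamma+\ep\quad\text{for infinitely many integers }n .
\end{equation}

Fix $N$. On a piece of the subdivision which lies in $[\sigma_{i+1},\sigma_i]$, with $\sigma_{d+1}=0$, the cube $Q_n(x)$ prescribes the first $i$ coordinates of the digits. Their joint entropy is $h_1+\dots+h_i$. At most $2^{lh}$ words of length $l$ have a given empirical distribution of entropy $h$, and the number of empirical distributions is polynomial in $l$. So the sequences with $H^N(R_nY^x)<\gamma+\ep$ lie in at most $2^{n(\gamma+\ep)+o(n)}$ cubes $Q_n$. Thus those which satisfy (\ref{often}) project onto a set of dimension at most $\gamma+\ep$. Taking the union over $N$ and letting $\ep\to0$ gives $\dim E_\mu(\alpha)\le\gamma$.

\subsection{Lower bounds for the dimensions on sponges}\label{lower}

Let $Y\in\Y_\alpha$. For $l\ge1$ let $J_l=[l(l-1),l(l+1)]$ and let $\bar\nu_l$ be the average of $\nu_\tau$ on $J_l$. We choose a random sequence $x$ with independent digits. The digits in the block $J_l$ have law $\bar\nu_l$, except the first two, which are deterministic. Their $i$-th coordinates are $0,1$ if $J_l$ meets $Z_i$. Otherwise both are equal to the extreme value which $a_i$ takes on $J_l$.

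The $i$-th coordinate of $Y^x$ then has a break in each block which meets $Z_i$, and it has no break outside these blocks. So the distances from $\tau$ to the two sets of breaks differ by $O(1+\sqrt\tau)$. By the strong law of large numbers, the functions $X_a$ of $Y^x$ and of $Y$ almost surely differ by $o(\tau)$. Hence $R_\rho Y^x$ and $R_\rho Y$ have the same limit points, and these are in $\Y_\alpha$. By Proposition~\ref{criterion}, $\pi(x)\in E_\mu(\alpha)$ almost surely.

Let $\mathbb P$ be the law of $x$. The variables $-\log\bar\nu_l(x_{k,i}\,|\,x_{k,1},\dots,x_{k,i-1})$ attached to the random digits have mean $h_i(\bar\nu_l)$ and uniformly bounded variance. The strong law and the concavity of $h_i$ give $-\log\mathbb P(Q_t(x))\ge H_Y(t)-o(t)$ almost surely. A ball of radius $2^{-t}$ meets the projections of a bounded number of cubes $Q_t$. The mass distribution principle now yields $\dim E_\mu(\alpha)\ge\DD(Y)$, and Theorem~\ref{thB} is proved.\qed

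\subsection{The example in dimension three}

Let $(r_1,r_2,r_3)=(R,R^2,R^4)$, where $R$ is a large square. In $A_2\setminus\{0,r_2-1\}$ choose four disjoint sets $\Gamma_y$, $y=(y_0,y_1)\in\{0,1\}^2$, of cardinality $r_2^{1/4}$, and one more letter $*$. For $j\in\{0,1\}$ and $a_1=j(R-1)$ prescribe $p(a_1)=r_1^{-1/2}$ and
\begin{align*}
p(a_2\,|\,a_1)&=r_2^{-1/2+y_j/8},& p(1\,|\,a_1,a_2)&=r_3^{-1/2-y_j/8}\qquad(a_2\in\Gamma_y),\\
p(*\,|\,a_1)&=r_2^{-1/2},& p(1\,|\,a_1,*)&=r_3^{-1/2+1/48}.
\end{align*}
In every conditional law, the remaining mass is shared equally among the remaining letters. Each of them receives at most $2/r_i$.

Put $\alpha_*=\frac32-\frac1{48}$. There are three kinds of digits. The digits $(j(R-1),*,1)$ have $\chi=\alpha_*$. The digits $(j(R-1),a_2,1)$ with $a_2\in\bigcup_y\Gamma_y$ have $\chi=\frac32$. All the others have $\chi\ge\frac{15}8-o(1)$ as $R\to\infty$. Let $\nu$ give masses $m_2$ and $m_3$ to the last two kinds. Revealing $j$, $y$ and the kind of a digit costs a bounded entropy, so
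$$
\sum_i\sigma_ih_i(\nu)\le\frac{m_2}4+3m_3+o(1)\le12\Big(\int\chi\,d\nu-\alpha_*\Big)+o(1).
$$
On the interval $[\frac32-\frac1{96},\frac32-\frac1{192}]$ we thus have $0<f_p\le\frac3{16}+o(1)\le\frac15$.

Write a point of this interval as $\alpha=\frac32-\frac\eta8$, with $0<\eta\le\frac1{12}$. Let $\phi$ be the continuous $4$-periodic function with $\phi(0)=-3\eta/2$, of slope $\eta$ on $[0,3]$ and $-3\eta$ on $[3,4]$. Put $\phi_j(u)=\phi(u+2j)$. We have $\phi(u)-\phi(u-1)\le\eta$, with equality on $[1,3]+4\mathbb Z$. Hence
\begin{equation}\label{saw}
\max_{j=0,1}\big(\phi_j(u)-\phi_j(u-1)\big)=\eta\quad\text{for all }u .
\end{equation}
The function $N_j(\tau)=\tau(\frac12+\phi_j(\log\tau))$ satisfies $|N_j'-\frac12|\le(\frac32+\frac3{\ln2})\eta\le\frac12$. Define $\nu_\tau$ as follows: $a_1=0$, $a_3=1$, and $a_2$ is uniform in $\Gamma_y$, where $y_0,y_1$ are independent and $y_j=1$ with probability $N_j'(\tau)$. Take $Z_1=\{0\}$ and $Z_2=Z_3=[0,\infty)$. With $\tau=\sigma_2t=2\sigma_3t$, (\ref{saw}) gives
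$$
\frac{M_Y(t)}t=\min_{j=0,1}\Big(\frac32-\frac18\,\frac{N_j(\tau)}\tau+\frac18\,\frac{N_j(\tau/2)}{\tau/2}\Big)=\alpha .
$$
Also $H_Y(t)\ge t/4$. Theorem~\ref{thC} follows from Theorem~\ref{thB}.\qed

\section{Proof of Theorem~\ref{thD}}\label{proof2}

\subsection{Approximation from above}

Let $(t_l)$ be a computable enumeration of the positive rationals, and put
$$
\Psi_N(Y)=\min_{l\le N}H^N(R_{t_l}Y)-N\int_0^N|M_Y(t)-\alpha t|\,dt .
$$
By Proposition~\ref{compact}, these functions are continuous. They decrease to $\DD$ on $\Y_\alpha$ and to $-\infty$ elsewhere. By compactness and Theorem~\ref{thB}, $\max_\Y\Psi_N$ decreases to $\dim E_\mu(\alpha)$.

The function $\Psi_N$ depends only on the restriction of $Y$ to a known bounded interval. It has a computable modulus of continuity, by (\ref{lip}), (\ref{zz}) and the monotonicity of the $z_i$. Given $Y$, cut the time axis into intervals of length $1/n$. Represent each of them by $n$ digits, taken in the support of the average of $\nu_\tau$ and with frequencies within $O(1/n)$ of it. Then modify the first two digits as in Section~\ref{lower}. The resulting profile $R_{n^2}Y^x$ is within $O(1/n)$ of $Y$ on any given bounded interval, with an explicit constant. So $\max_\Y\Psi_N$ can be computed to any precision by evaluating $\Psi_N$ on finitely many finite words. This proves (i).

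\medskip

For (ii) we first describe $\gamma$ by means of a system of affine maps. We code its orbits by the times at which a piecewise constant signal switches. We then choose $p$ so that the profiles in $\Y_\alpha$ are these signals, apart from profiles of small entropy.

\subsection{Affine machines}

An \emph{affine machine} is a finite directed graph in which each edge $e$ carries an affine map $F_e$ of $\mathbb R^b$ with rational coefficients. The coordinates, called registers, are numbered $0,\dots,b-1$, and every $F_e$ preserves register $0$. A \emph{run} is a path $(e_q)$ with points $y_q\in[0,1]^b$ such that $y_{q+1}=F_{e_q}(y_q)$. Its \emph{value} $\xi$ is the content of register $0$. Since local dimensions are asymptotic quantities, we shall not be able to impose an initial condition on the runs.

\begin{proposition}\label{machine}
Let $\zeta\in[0,1)$ be upper semicomputable. There is an affine machine whose runs indexed by $\mathbb Z$ have $[0,\zeta]$ as their set of values. The graph and $b$ do not depend on $\zeta$, and the maps $F_e$ can be computed from a program which approximates $\zeta$ from above.
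\end{proposition}

\begin{proof}
A register can be used as a stack over an alphabet $\{0,\dots,n-1\}$. Pushing the letter $c$ is the map $y\mapsto(y+2c)/(2n)$, and popping it is the inverse map. The images of $[0,1]$ under the pushes are disjoint, so at most one letter can be popped without leaving $[0,1]$. This is the top letter. A run which needs a top letter and finds none cannot be continued.

We first build a deterministic program $\mathsf U$ with finitely many states and stacks. It begins by pushing a marker on each of its stacks, and never reads below these markers. It then pushes the program for $\zeta$. This is done by a single affine map, and it is the only dependence on $\zeta$. By simulating a universal Turing machine, $\mathsf U$ computes, for all large $l$, numbers $\zeta_l\in2^{-l}\mathbb Z\cap[\zeta,1)$ which tend to $\zeta$. It feeds the $l$ binary digits $c$ of $\zeta_l$, last digit first, into a register $v$ by the maps $v\mapsto(v+c)/2$. Then $\zeta_l\le v\le\zeta_l+2^{-l}$. At this point it writes $v-\xi$ in a scratch register, which is possible only if $\xi\le v$. Apart from this test, all its instructions are invertible affine maps. From now on we ignore the scratch register, and undoing a test means doing nothing.

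We add two stacks $\Sigma_0,\Sigma_1$ over $\{\bullet,\#\}$, a history stack and a return stack. The machine consists of two procedures $\mathsf R_0,\mathsf R_1$. The procedure $\mathsf R_\epsilon$ is as follows.
\begin{enumerate}
\item Push $\#$ on $\Sigma_\epsilon$ and put $\mathsf U$ in its initial state.
\item While the top of $\Sigma_{1-\epsilon}$ is $\bullet$: pop it, call $\mathsf R_{1-\epsilon}$, push $\bullet$ on $\Sigma_\epsilon$, execute one instruction of $\mathsf U$ and record it on the history stack.
\item While the top of $\Sigma_\epsilon$ is $\bullet$: pop it, call $\mathsf R_{1-\epsilon}$, push $\bullet$ on $\Sigma_{1-\epsilon}$, pop an instruction from the history stack and undo it.
\item Pop $\#$ from $\Sigma_\epsilon$ and return.
\end{enumerate}
A call pushes the current line and the state of $\mathsf U$ on the return stack. A return from $\mathsf R_\epsilon$ pops these data and resumes $\mathsf R_{1-\epsilon}$ just after the call in that line.

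The \emph{budget} of a call of $\mathsf R_\epsilon$ is the number, possibly infinite, of consecutive letters $\bullet$ at the top of $\Sigma_{1-\epsilon}$. A call of finite budget $n$ makes calls of budgets $0,\dots,n-1,n-1,\dots,0$. By induction on $n$, unless the run stops, it returns with all the registers restored. Consequently, unless the run stops, a call of budget at least $n$ executes the first $n$ instructions of $\mathsf U$ as if they were not interrupted.

If $\xi\le\zeta$, all the tests succeed, and a call of infinite budget gives a run indexed by $\mathbb N$. Shifting it and using compactness, we get a run indexed by $\mathbb Z$ with the same value.

Conversely, consider a run indexed by $\mathbb N$, with an arbitrary initial state. We claim that its calls have unbounded budgets. If so, then $\xi\le\zeta_l+2^{-l}$ for all large $l$, and $\xi\le\zeta$. Suppose that the budgets are bounded. Then every call made during the run returns. The procedure which is active at time $0$ cannot stay forever in line 2, where the budgets increase, nor in line 3, where they decrease. So it returns. For the same reason, the procedure which then resumes returns, and so on.

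Suppose that one of these procedures, $\mathsf R_\epsilon$, returns with $n$ letters $\bullet$ at the top of $\Sigma_{1-\epsilon}$. The next one, $\mathsf R_{1-\epsilon}$, starts by pushing one $\bullet$ on one of the two stacks. In line 3 it moves all the top letters $\bullet$ of $\Sigma_{1-\epsilon}$ to $\Sigma_\epsilon$. So it makes a call of budget at least $n-1$ if $n\ge1$, and it returns with at least $n+1$ letters $\bullet$ at the top of $\Sigma_\epsilon$. By iteration the budgets are unbounded, a contradiction.
\end{proof}

\subsection{Signals and templates}\label{signals}

Fix such a machine, and put $D=24b+40$ and $P=16bD$. A \emph{symbol} is either a pair $(e,c)$, made of an edge and a \emph{counter} $c\in\mathbb Z/P\mathbb Z$, or one of two further objects $*$ and $\dagger$. A \emph{signal} consists of a path $(e_q)_{q\in\mathbb Z}$ and of positive times $(\theta_n)_{n\in\mathbb Z}$ with
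\begin{equation}\label{ratio}
2^4\le\theta_{n+1}/\theta_n\le2^6 .
\end{equation}
It displays the symbol $\omega_n=(e_{\lfloor n/(4b)\rfloor},n\bmod P)$ during $[\theta_n,\theta_{n+1})$. For even $c$, we call $(e,c)$ and $(e,c+1)$ \emph{partners}.

Define $y_q\in\mathbb R^b$ by
\begin{equation}\label{code}
\theta_{4bq+4l+2}=2^8(1+15y_{q,l})\,\theta_{4bq+4l},\qquad0\le l<b .
\end{equation}
By (\ref{ratio}), $y_q\in[0,1]^b$. The signal is \emph{valid} if $\theta_{n+4}=2^{20}\theta_n$ for all $n\in4\mathbb Z$, and $(e_q,y_q)$ is a run. Every run comes from a valid signal: take $\theta_{4n}=2^{20n}$, use (\ref{code}), and let each odd time be the geometric mean of its two neighbours. This signal satisfies
\begin{equation}\label{clock}
|\log\theta_n-5n|\le2 .
\end{equation}

When the relations $\theta_{n+4}=2^{20}\theta_n$ hold, the equation $y_{q+1,l}=F_{e_q}(y_q)_l$, multiplied by $\theta_{4bq}$, is linear and homogeneous in the times. We attach it to the index $n=4bq+4l+2$. Thus there are linear forms $\Lambda_\omega$ with integer coefficients such that a signal is valid if and only if
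\begin{equation}\label{valid}
\Lambda_{\omega_n}(\theta_{n-4b},\dots,\theta_{n+4b})=0\quad\text{for all even }n .
\end{equation}
Let $K\ge1$ be an integer at least twice the sum of the absolute values of the coefficients of any $\Lambda_\omega$.

For $t>0$ and $|i|\le D$ consider the \emph{windows} $W_i(t)=[2^it,2^{i+1}t)$, and let $W(t)$ be their union. The \emph{template} of a signal at $t$ is the family $j=(j_i)_{|i|\le D}$ defined as follows. If $W_i(t)$ contains a time $\theta_n$, then $j_i=\{\omega_{n-1},\omega_n\}$. Otherwise $j_i$ consists of the only symbol displayed in $W_i(t)$. There are finitely many templates, and in each of them consecutive two-symbol windows are $4$, $5$ or $6$ places apart. The \emph{central symbol} of $j$ is the last symbol of $j_0$.

Let $X$ be a measure on $\{\text{symbols}\}\times[0,\infty)$ whose second marginal is Lebesgue measure. Let $j$ have central symbol $(e,c)$ or $(e,c+1)$, with $c$ even. For $|l|\le4b$, let $\mathcal E_{c,l}$ be the set of symbols whose counter is one of $c-P/2,\dots,c+l-1$. Put
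$$
\hat\theta_l(t)=|W_{-D}(t)|+X(\mathcal E_{c,l}\times W(t)),\qquad
\Phi_j(t)=\pm\Lambda_{(e,c)}\big(\hat\theta_{-4b}(t),\dots,\hat\theta_{4b}(t)\big).
$$
The sign is $+$ if the central symbol is $(e,c)$, and $-$ otherwise.

Consider a signal with template $j$ at $t$ and central symbol $\omega_n$ or $\omega_{n+1}$, where $n$ is even. Then $\theta_{n+l}\in[2^{-24b-11}t,2^{24b+1}t]$ for $|l|\le4b$, and only symbols $\omega_{n'}$ with $|n'-n|\le D$ occur in $j$. This has two consequences.

\smallskip

{\bf (T1)} If $X$ is the measure defined by this signal, then $\hat\theta_l(t)=\theta_{n+l}$.

\smallskip

{\bf (T2)} For $|l|\le4b$, the first eight sets $j_i$ are contained in $\mathcal E_{c,l}$, and the last eight are disjoint from it.

\smallskip

We add one \emph{idle} template, with $j_i=\{*\}$ for all $i$ and $\Phi_j(t)=-|W_0(t)|$. Its only role is to make $\alpha$ an interior point. For every template we can write
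$$
\Phi_j(t)=\sum_{|i|\le D}\sum_\omega\varphi_i(j,\omega)\,X(\{\omega\}\times W_i(t))
$$
with integers $|\varphi_i(j,\omega)|\le K$.

\subsection{Construction of the measure}

The choice of a template will be made by the choice of an adjacent box. Fix $k$ and a map $\jmath$ from $\{0,1\}^k$ onto the set of templates. An \emph{address} is a pair $u=(u',u'')\in\{0,1\}^k\times\{0,1\}^k$. Its template is $j(u)=\jmath(u'+u''\bmod2)$. We say that $(u,\omega)$ is \emph{wrong in window $i$} if $\omega\notin j(u)_i$, or if $\omega=(e,c)$ and one of the following requirements is violated:
\begin{equation}\label{req}
\begin{array}{c|cccc}
5c-i\bmod80&0&20&40&60\\ \hline
\text{requirement}&u'=\mathbf0&u'=\mathbf1&u''=\mathbf0&u''=\mathbf1
\end{array}
\end{equation}
Any single requirement is compatible with any template. On the other hand, since $2D+1\ge80$, we have the following property.

\smallskip

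{\bf (T3)} Fix a symbol $\omega\ne*$ and the value of one of the $2k$ bits of $u$. There is a window in which $(u,\omega)$ is wrong, whatever the other bits are.

\smallskip

Put $C=2^{3D+2}K$ and
$$
\lambda_i(u,\omega)=\varphi_i(j(u),\omega)+C\cdot\mathbf 1_{\{(u,\omega)\text{ is wrong in window }i\}},\qquad|i|\le D,
$$
with $\lambda_{-D-1}=\lambda_{D+1}=0$.

Let $\kappa>0$ be rational and let $m\ge\kappa+2$ be an integer. Let $g$ be a large integer with $\kappa g\in\mathbb N$. Put $L=2^{4D+1}$, $G=2^{3D}g$ and $w=(\kappa+1)G$. The coordinates are divided into groups. First comes the \emph{address group}, made of $2k$ coordinates of base $2^g$. Then come the \emph{levels} $i=D+1,D,\dots,-D$. Level $i$ has $m$ coordinates of base $2^{gL2^{-i}}$. The bases increase from one group to the next, and that of level $D+1$ is $2^G$. At the scale parameter $gLt$, the integrals in (\ref{MH}) run over $[0,Lt]$ for the address group and over $[0,2^it]$ for level $i$.

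Call $(e,c)$ \emph{rich} if $c\equiv0$ or $1\pmod{4b}$. For each symbol $\omega\ne\dagger$ choose a set $\Gamma_\omega$ of values of level $D+1$. It has $2^{\kappa G}$ elements if $\omega$ is rich, and one element otherwise. We take these sets disjoint, and such that no entry of their elements is $0$ or $2^G-1$.

We define $p$ group by group, by giving the conditional probabilities of certain values, called \emph{regular}.
\begin{itemize}
\item A value of the address group is regular if all its entries are $0$ or $2^g-1$. It then spells an address $u$, and has probability $2^{-g}$.
\item After a regular address $u$, the regular values of level $D+1$ are the elements of the $\Gamma_\omega$. Those of $\Gamma_\omega$ have conditional probability $2^{-w-\lambda_D(u,\omega)}$.
\item If all the earlier groups are regular, the only regular value of level $i\le D$ is $(1,\dots,1)$. It has conditional probability $2^{-w-\lambda_{i-1}(u,\omega)+\lambda_i(u,\omega)}$.
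\end{itemize}
The remaining mass is shared equally among the remaining values, which are called \emph{junk}. After a junk value, all the values of the later groups are junk. For large $g$ this defines a positive rational vector $p$. A junk value has conditional probability at most $2^{1-2g}$ in the address group, and at most $2^{1-w-G}$ in a level.

A digit has symbol $\omega\ne\dagger$ if its address is regular and its level $D+1$ belongs to $\Gamma_\omega$. Otherwise its symbol is $\dagger$. A junk address is read as $u=0$. Thus the $\lambda_i$ are functions on $A$. Flips change neither the symbol of a digit nor the set of its junk groups.

For a profile $Y$, let $J(t)$ be the $X$-mass of the digits which are junk in the address group during $[0,Lt]$, plus, for each $i$, the mass of those which are junk in level $i$ during $[0,2^it]$. Define
$$
\alpha=1+\frac w{gL}\sum_{i=-D}^{D+1}2^i,\qquad\mathcal X_Y(t)=M_Y(gLt)-\alpha gLt .
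$$
Summation by parts gives, for large $g$,
\begin{equation}\label{excess}
\mathcal X_Y(t)\ \ge\ \min_S\sum_{|i|\le D}\int_{A\times W_i(t)}\lambda_i\,dX^{S,gLt}+\frac g2J(t),
\end{equation}
with equality if $J(t)=0$.

Apply this to constant profiles. A regular digit with symbol $*$ and idle template has $\chi=\alpha-1/(gL)$. A digit with symbol $\dagger$ has $\chi>\alpha$. Hence $\alpha_{\min}<\alpha<\alpha_{\max}$.

\subsection{The profiles of exponent at most $\alpha$}

Let $\mathcal R_Y(\tau)$ be the mass of the rich symbols during $[0,\tau]$. Say that $Y$ is \emph{degenerate} if, for some $\tau>0$, the symbols other than $*$ have mass at most $2^{1-D}\tau$ during $[0,\tau]$.

\begin{proposition}\label{rigid}
Let $Y$ be a profile with $\mathcal X_Y(t)\le0$ for all $t>0$.
\begin{enumerate}
\item If $Y$ is degenerate, then $\DD(Y)\le2^{1-D}\kappa+O(1/g)$, uniformly in $Y$.
\item If $Y$ is not degenerate, then $Y\in\Y_\alpha$. Moreover $Y$ has no junk, its address is constant in time, and its symbols form a valid signal.
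\end{enumerate}
\end{proposition}

\begin{proof}
For each $t$ fix a set $S$ which realizes the minimum in (\ref{excess}). Let $V(t)$ be the sum over $i$ of the mass, after this flip, of the digits in $W_i(t)$ which are wrong in window $i$. Since $|\varphi_i|\le K$,
\begin{equation}\label{apriori}
CV(t)+\frac g2J(t)\le2^{D+1}Kt,\qquad\text{hence}\qquad V(t)\le2^{-2D-1}t .
\end{equation}

(1) Revealing the address, the symbol and the junk groups of a digit costs an entropy bounded independently of $g$. After that, a junk group carries an entropy $O(g)$. A regular group carries none, except for level $D+1$ of a rich symbol, which carries at most $\kappa G$. So, with $\tau=2^{D+1}t$,
$$
H_Y(gLt)\le\kappa G\,\mathcal R_Y(\tau)+O(t+gJ(t)).
$$
As $gLt=G\tau$, the assertion follows from (\ref{apriori}).

\smallskip

(2) \emph{Step 1: the address coordinates have no positive break.} Suppose that one of them has a break at $\tau_0>0$. If $\tau_0/L\le t\le2^{-D-1}\tau_0$, the flip does not change the corresponding bit in $W(t)$. Put $\tau=2^{-2D-1}\tau_0$ and let $2^{-D}\tau\le t_*\le\tau$. All the numbers $t_i=2^{-i}t_*$, $|i|\le D$, lie in the above range, and $W_i(t_i)=[t_*,2t_*)$.

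By (T3), each digit of this interval whose symbol is not $*$ is counted in one of the $V(t_i)$. These digits thus have mass at most $\sum_iV(t_i)\le2^{-D}t_*$. Sum over $t_*=\tau/2,\dots,2^{-D}\tau$ and add the length of $[0,2^{-D}\tau]$. We find that $Y$ is degenerate, a contradiction.

So the address is regular and constant in time, and it remains so on $[0,Lt]$ after any flip. Let $j^t$ be the template of the address selected at $t$. If $j^t$ were idle, (\ref{apriori}) would show that $Y$ is degenerate, with $\tau=2^{D+1}t$. So $j^t$ is the template of a signal, and
\begin{equation}\label{key}
0\ge\mathcal X_Y(t)\ge CV(t)+\Phi_{j^t}(t)+\frac g2J(t).
\end{equation}

\emph{Step 2: all the terms of (\ref{key}) vanish.} Fix $t$, and let $\omega'$ be the partner of the central symbol of $j^t$. There is $i$ with $|i|\le8$ such that $j^t_{i-1}=j^t_i=j^t_{i+1}=\{\omega'\}$. Put $t'=2^it$. By (\ref{apriori}), both $V(t)$ and $V(t')$ are less than $t'/4$, which is half the length of $W_{-1}(t')$. So $\omega'$ belongs to $j^{t'}_{-1}$, $j^{t'}_0$ and $j^{t'}_1$, which forces $j^{t'}_0=\{\omega'\}$. Thus $\Phi_{j^t}$ and $\Phi_{j^{t'}}$ use the same linear form with opposite signs.

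Let $t_0<t_1$ be the two numbers $t,t'$, and put $I^-=[2^{-D}t_0,2^{-D}t_1)$ and $I^+=[2^{D+1}t_0,2^{D+1}t_1)$. Then
$$
\hat\theta_l(t_1)-\hat\theta_l(t_0)=\big(|I^-|-X(\mathcal E_{c,l}\times I^-)\big)+X(\mathcal E_{c,l}\times I^+).
$$
By (T2), the first term is between $0$ and $V(t_0)$, and the second is between $0$ and $V(t_1)$. Therefore
$$
\Phi_{j^t}(t)+\Phi_{j^{t'}}(t')\ge-K\big(V(t)+V(t')\big).
$$
Add the inequalities (\ref{key}) at $t$ and $t'$. Since $C>K$, both $V$ and $J$ vanish at $t$ and $t'$. The two values of $\Phi$ are then nonpositive and have a nonnegative sum, so they vanish, and so does $\mathcal X_Y(t)$. Hence $Y\in\Y_\alpha$, and there is no junk.

\emph{Step 3: the symbols form a valid signal.} For every $t$, almost every symbol in $W_i(t)$ belongs to $j^t_i$. Suppose that $j^t_i=\{\omega,\omega'\}$ with $|i|<D$, so that $W_{i-1}(t)$ contains only $\omega$ and $W_{i+1}(t)$ only $\omega'$. Within these three windows, let $\theta'$ be the essential infimum of the times at which $\omega'$ occurs, and $\theta''$ the essential supremum of those at which $\omega$ occurs. If $\theta'<t''<\theta''$, then both $W_{-1}(t'')$ and $W_0(t'')$ give positive mass to two symbols. No template allows this. So $\theta'=\theta''$, and the symbol switches from $\omega$ to $\omega'$ at a single time.

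As $t$ is arbitrary, the symbol is a piecewise constant function of time. It runs through the sequence $(\omega_n)$ associated with some path, with switching times $\theta_n$. For almost every $t\in(\theta_n/2,\theta_n)$, the time $\theta_{n+1}$ lies in $W_4(t)\cup W_5(t)\cup W_6(t)$. Letting $t$ tend to either endpoint gives (\ref{ratio}). Finally, for even $n$ choose $t$ with $[t/2,4t]\subset(\theta_n,\theta_{n+1})$. The central symbol of $j^t$ is then $\omega_n$. By (T1), the equality $\Phi_{j^t}(t)=0$ is (\ref{valid}).
\end{proof}

\begin{proposition}\label{value}
The maximum of $\DD$ over the non-degenerate profiles of $\Y_\alpha$ is
$$
\gamma(\kappa,\zeta)=\kappa\,\frac{255+3840\,\zeta}{2^{20b}-1}.
$$
\end{proposition}

\begin{proof}
Let $Y$ be such a profile, and let $\xi\le\zeta$ be the value of the run coded by its signal. By Proposition~\ref{rigid}(2),
\begin{equation}\label{HR}
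\frac{H_Y(gLt)}{gLt}\le\kappa\,\frac{\mathcal R_Y(\tau)}\tau,\qquad\tau=2^{D+1}t .
\end{equation}
The rich symbols occupy the intervals $[\theta_{4bq},\theta_{4bq+2})$, of length $(255+3840\xi)\theta_{4bq}$. So $\mathcal R_Y(\tau)/\tau$ is minimal at the times $\theta_{4bq}=2^{20bq}\theta_0$, and $\DD(Y)\le\gamma(\kappa,\xi)$.

Conversely, take a run of value $\zeta$ and the associated valid signal which satisfies (\ref{clock}). During $[\theta_n,\theta_{n+1})$, let $\nu_\tau$ be uniform on the regular digits with address $0$ and symbol $\omega_n$. Take $Z_i=\{0\}$ for the address coordinates, and $Z_i=[0,\infty)$ for the others. Every address can then be reached by a flip.

Fix $t$. If $\omega_n$ is displayed in $W_i(t)$, then $-7<5n-i-\log t<3$ by (\ref{clock}). So at most one of the requirements (\ref{req}) is in force at $t$. Choose an address which satisfies it and whose template is that of the signal at $t$. With this address nothing is wrong, and $\Phi_j(t)=0$ by (T1) and (\ref{valid}). Since equality holds in (\ref{excess}), $\mathcal X_Y(t)\le0$. The symbol $*$ never occurs, so $Y$ is not degenerate, and $Y\in\Y_\alpha$ by Proposition~\ref{rigid}(2). Equality holds in (\ref{HR}), hence $\DD(Y)=\gamma(\kappa,\zeta)$.
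\end{proof}

\subsection{End of the proof}

Let $\gamma>0$ be upper semicomputable. Choose a rational $\kappa$ such that $(2^{20b}-1)\gamma/\kappa\in[255,4095)$. Then $\gamma=\gamma(\kappa,\zeta)$ for an upper semicomputable $\zeta\in[0,1)$. We apply the construction to the machine of Proposition~\ref{machine}.

We have $2^{1-D}\kappa<\gamma(\kappa,0)/4$. So, if $g$ is large, Proposition~\ref{rigid}(1) gives $\DD(Y)\le\gamma/2$ for every degenerate profile with $\mathcal X_Y\le0$. Theorem~\ref{thB} and Proposition~\ref{value} now yield $\dim E_\mu(\alpha)=\gamma$. If $\alpha'<\alpha$, every profile in $\Y_{\alpha'}$ is degenerate by Proposition~\ref{rigid}(2), so $\dim E_\mu(\alpha')\le\gamma/2$.

The integers $b$, $D$ and $k$ do not depend on $\gamma$. If $\kappa\le2^{20b}$, which is the case when $\gamma\le1$, we can take $m=2^{20b}+2$. The dimension is then $d_0=2k+(2D+2)m$. This proves (ii).

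For (iii), take $\kappa=2^{20b}$. Given a Turing machine, let $\zeta=0$ if it halts and $\zeta=1/2$ otherwise. A program which approximates $\zeta$ from above can be written from the machine. All the conditions imposed on $g$ are explicit, so the $r_i$, $p$ and $\alpha$ can be computed as well. The two possible values of $\dim E_\mu(\alpha)$ are $\gamma(\kappa,0)$ and $\gamma(\kappa,1/2)$, and they differ by more than $2$. An algorithm as in (iii) would therefore solve the halting problem.\qed

\end{document}
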